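\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\SO}{\mathcal{O}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\MD}{M_{\rm Dol}}
\newcommand{\MR}{M_{\rm dR}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\too}{\longrightarrow}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Torelli theorem in positive characteristic]{A Torelli theorem for
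Higgs bundles and connections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14C34, 14G17}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of genus $g\geq 2$ over an
algebraically closed field of characteristic $p>0$, and let $n\geq 2$,
with $(n,p)\neq(2,2)$. We prove that the moduli space of semistable
connections on $C$ of rank $n$ and fixed determinant determines $C$ and
$n$, that the same is true for Higgs bundles, and that a space of the
first kind is never isomorphic to one of the second kind. If $p\nmid n$
and $(n,g)\neq(2,2)$, we find all the isomorphisms between these spaces.
The rank and the degree need not be coprime.
\end{abstract}

\maketitle

\section{Introduction}

Torelli's theorem recovers a curve from its principally polarized
Jacobian. The Torelli problem for any other moduli space attached to a
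curve asks whether that space also remembers the curve, and, in its strong
form, for a list of all isomorphisms between two such spaces.

Over $\CC$ much is known. Vector bundles with fixed determinant were
treated by Mumford and Newstead \cite{MN}, Narasimhan and Ramanan
\cite{NR}, and Kouvidakis and Pantev \cite{KP}. For Higgs bundles, Biswas
and G\'omez \cite{BG} recovered the curve by locating the space of vector
bundles inside the nilpotent cone (see \cite{BGH} for other groups), and
Baraglia \cite{Ba} found the automorphisms in genus at least three. For
connections, Biswas and Mu\~noz \cite{BM} recovered the curve using mixed
Hodge structures. In positive characteristic, Ghosh, Gong and Lieblich
\cite{GGL} have recently proved a Torelli theorem for (twisted) vector
bundles of rank $n$, when $p\nmid 2n$ and under some further hypotheses.
They use the Hitchin discriminant, following \cite{HR} and \cite{BGM}.

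Here we solve the problem for Higgs bundles and connections in
characteristic $p$, where to our knowledge it was open. These two moduli
spaces are then very close to each other. The $p$-curvature gives the space
of connections a proper Hitchin map, which \'etale locally on the base is
the Hitchin map for Higgs bundles on the Frobenius twist of the curve
(\cite{LP}, \cite{BB}, \cite{Gr}, \cite{CZ}). So part of the problem is to
tell them apart.

Let $k$ be an algebraically closed field of characteristic $p>0$. All
morphisms are over $k$. Let $C$ be a connected smooth projective curve of
genus $g\geq 2$. A Higgs field on a vector bundle $E$ is an $\SO_C$-linear
map $\varphi:E\to E\otimes K_C$, and a connection is a $k$-linear map
$\nabla:E\to E\otimes K_C$ satisfying the Leibniz rule. In both cases
semistability means that no invariant subbundle has slope greater than that
of $E$. Coarse moduli spaces exist by \cite{Ni} and \cite{La}.

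For a line bundle $\xi$, let $\MD(C,n,\xi)$ be the locus, in the moduli
space of semistable Higgs bundles of rank $n$, where $\det E\cong\xi$ and
$\tr\varphi=0$. For a line bundle with connection $\xi$ whose $p$-curvature
is zero, let $\MR(C,n,\xi)$ be the locus, in the moduli space of semistable
connections of rank $n$, where $\det(E,\nabla)\cong\xi$. Both loci are
given the reduced structure. We always assume
$$
n\geq 2,\qquad (n,p)\neq(2,2).
$$
For $n=p=2$ all the spectral covers are inseparable, and we do not treat
that case. In the following statements $(C',n',\xi')$ is subject to the
same conditions as $(C,n,\xi)$.

\begin{theorem}
\label{torelli}
If $\MD(C,n,\xi)\cong\MD(C',n',\xi')$, or if
$\MR(C,n,\xi)\cong\MR(C',n',\xi')$, then $C\cong C'$ and $n=n'$. The
varieties $\MD(C,n,\xi)$ and $\MR(C',n',\xi')$ are never isomorphic.
\end{theorem}

\begin{theorem}
\label{isoms}
Assume that $p\nmid n$ and $(n,g)\neq(2,2)$.
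\begin{enumerate}
\item Every isomorphism $\MD(C,n,\xi)\to\MD(C',n,\xi')$ has the form
$$
(E,\varphi)\longmapsto\sigma_*(E,t\varphi)\otimes A
\quad\text{or}\quad
(E,\varphi)\longmapsto\sigma_*(E,t\varphi)^\vee\otimes A,
$$
where $\sigma:C\to C'$ is an isomorphism, $t\in k^*$, and $A$ is a line
bundle on $C'$.
\item Every isomorphism $\MR(C,n,\xi)\to\MR(C',n,\xi')$ has the form
$$
(E,\nabla)\longmapsto\sigma_*(E,\nabla)\otimes A
\quad\text{or}\quad
(E,\nabla)\longmapsto\sigma_*(E,\nabla)^\vee\otimes A,
$$
where $\sigma:C\to C'$ is an isomorphism and $A$ is a line bundle on $C'$
with a connection of zero $p$-curvature.
\end{enumerate}
\end{theorem}

These formulas define isomorphisms exactly when
$\sigma_*\xi^{\pm1}\otimes A^n\cong\xi'$. Line bundles with a connection of
zero $p$-curvature are the Frobenius pullbacks of line bundles, and a
Jacobian is a divisible group. Hence we obtain the following.

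\begin{corollary}
Assume that $p\nmid n$ and $(n,g)\neq(2,2)$. Then
$\MD(C,n,\xi)\cong\MD(C',n,\xi')$ if and only if $C\cong C'$ and
$\deg\xi\equiv\pm\deg\xi'$ modulo $n$. The same holds for $\MR$, with the
congruence taken modulo $pn$. The automorphism group of $\MR(C,n,\xi)$ is
finite, and that of $\MD(C,n,\xi)$ contains $k^*$ with finite index.
\end{corollary}

The hypothesis $p\nmid n$ is necessary in Theorem \ref{isoms}. If
$p\mid n$, adding $\omega\cdot\id_E$ to $\varphi$ or to $\nabla$, for
$\omega\in H^0(K_C)$, does not change the determinant, and this gives
further automorphisms.

\medskip
\noindent\textbf{Outline of the proof.}
The global functions on either moduli space are those of the Hitchin base.
So an isomorphism $\Phi$ of moduli spaces induces an isomorphism $\beta$ of
bases, which a priori is an arbitrary polynomial isomorphism. It preserves
the discriminant, since this can be detected by rational curves in the
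fibers. Except when $(n,g)=(2,2)$, the discriminant is birational to the
product of a projective space with the curve (its Frobenius twist, for
connections). This recovers the curve (Proposition \ref{curve}).

To go further we need the grading of the base. In \cite{BG} the orbits of
the scaling action are recognized from the kernel of the Kodaira--Spencer
map of the Prym varieties. We show that this kernel has the expected
dimension also in characteristic $p$. Tangent directions no longer
determine orbits, but the bound on the dimension suffices to prove that
$\beta$ sends orbits to orbits (Proposition \ref{orbits}). When
$p\nmid n$, the tangent hyperplanes of the discriminant then force $\beta$
to be a scaling, once the curves are identified (Proposition \ref{scalar}).

The difference between the two moduli spaces appears along an orbit. A
family of connections over an orbit can exist only if the tautological form
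of the spectral curve is nilpotent for the Cartier operator, modulo forms
coming from the base curve. A residue computation shows that in general it
is not (Lemma \ref{nonnil}). This separates $\MR$ from $\MD$, and it shows
that nontrivial scalings do not lift to $\MR$, apart from the sign given by
duality.

It remains, as in \cite{KP} and \cite{Ba}, to study $\Phi$ on the generic
fiber. There it is a sign followed by a translation, and the translation
comes from the curve (Proposition \ref{generic}).

\section{Preliminaries}

We treat the two cases together, and write $M$ for either moduli space. In
the Higgs case put $X=C$. In the case of connections put $X=C^{(p)}$, and
let $F:C\to X$ be the relative Frobenius. By Cartier descent, $A\mapsto
(F^*A,\nabla^{\rm can})$ identifies $\Pic(X)$ with the group of line
bundles on $C$ with a connection of zero $p$-curvature. Thus in both cases
$\xi$ is an element of $\Pic(X)$, and we can \emph{twist} our objects by
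elements of $\Pic(X)$. Since $k$ is perfect, isomorphisms $C\to C'$
correspond bijectively to isomorphisms $C^{(p)}\to C'^{(p)}$.

Write $K=K_X$. Let $\rho:S\to X$ be the cotangent bundle, $y$ the
tautological section of $\rho^*K$, and $\theta$ the tautological $1$-form.
A local coordinate $x$ on $X$ trivializes $K$, and then $(x,y)$ are
coordinates on $S$ and $\theta=y\,dx$. The Hitchin base is
$$
B=\bigoplus_{i=2}^nH^0(K^i),\qquad N:=\dim B=(n^2-1)(g-1).
$$
For $b=(b_2,\ldots,b_n)\in B$ put
$$
\wt b=\sum_{i=2}^n b_i\,y^{n-i},\qquad f=f_b=y^n+\wt b .
$$
The spectral curve $X_b\subset S$ is the zero scheme of $f_b$. The
projection $\pi:X_b\to X$ satisfies
\begin{equation}
\label{pio}
\pi_*\SO_{X_b}=\SO_X\oplus K^{-1}\oplus\cdots\oplus K^{1-n}.
\end{equation}
Let $\SX\to B$ be the universal spectral curve, $\Delta\subset B$ the
reduced closed subset where $X_b$ is singular, and $U=B\setminus\Delta$.
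The description of $\Delta$ in the next section, which does not involve
$M$, shows that $U$ is not empty.

The Hitchin map $h:M\to B$ is given by the characteristic polynomial of
$\varphi$, or of the $p$-curvature of $\nabla$. The coefficients of the
latter descend to $X$ \cite{LP}. We use the following known facts.

\begin{itemize}
\item[(a)] The map $h$ is proper (\cite{Ni}, \cite[Corollary 1.2]{Gr}).
\item[(b)] The stack of rank $n$ connections on $C$ and the stack of rank
$n$ Higgs bundles on $C^{(p)}$ are isomorphic \'etale locally on the
Hitchin base \cite[Theorem 1.1]{Gr}.
\item[(c)] Let $X_b$ be integral. Then all objects with characteristic
polynomial $f_b$ are stable. In the Higgs case they correspond to torsion
free sheaves of rank one on $X_b$ \cite{BNR}. The crystalline differential
operators on $C$ form an Azumaya algebra $\SD_C$ of rank $p^2$ on
$T^*C^{(p)}$ \cite{BMR}. It splits on $X_b$, and connections correspond to
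modules over $\SD_C|_{X_b}$ that are torsion free of rank $p$ on $X_b$.
These correspondences hold in families (\cite{BB}, \cite[\S3]{Gr}).
\end{itemize}

Call an object in (c) \emph{regular} if its sheaf on $X_b$ is locally free.
For a connection this means that the sheaf is a splitting of
$\SD_C|_{X_b}$. The group $\Pic(X_b)$ acts simply transitively on the
regular objects (of all determinants), by tensor product. Over $U$ all
objects are regular, and they form a torsor $\wt M$ under the relative
Picard scheme $\Pic(\SX_U/U)$.

If $z\in X_b$ is a smooth point, the action of $\SO(-z)$ replaces $E$ by an
invariant subsheaf, of colength $1$ for Higgs bundles and $p$ for
connections, with quotient supported over $\pi(z)$. This twists the
determinant by $\SO(-\pi(z))$. Hence the action of $\SL\in\Pic(X_b)$ twists
the determinant by $\Nm(\SL)$.

\begin{lemma}
\label{prym}
The kernels $P_b$ of $\Nm:J(X_b)\to J(X)$, for $b\in U$, form an abelian
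scheme $P\to U$, and $h^{-1}(U)$ is a torsor under $P$.
\end{lemma}

\begin{proof}
If $A\in J(X)$ and $\pi^*A$ is trivial, then $A\otimes\pi_*\SO_{X_b}$ has a
nonzero section, so $A$ is trivial by (\ref{pio}). Also by (\ref{pio}),
$H^1(\SO_X)\to H^1(\SO_{X_b})$ is injective. Hence $\pi^*:J(X)\to J(X_b)$
is a closed immersion, and its dual $\Nm$ is smooth and surjective with
connected fibers. Both statements follow.
\end{proof}

Note that the smoothness of $\Nm$ implies that $\pi$ is separable for
$b\in U$.

\begin{lemma}
\label{functions}
The space $M$ is irreducible, and $h^*:\Gamma(B,\SO)\to\Gamma(M,\SO)$ is an
isomorphism.
\end{lemma}

\begin{proof}
We check that the usual dimension count (cf.\ \cite{Lau}) works for every
$p$. Let $(E,\varphi)$ be a nilpotent Higgs bundle and put
$E_i=\ker\varphi^i$. Let $\mathfrak p\subset\End E$ be the subbundle
preserving this flag, and $\mathfrak n\cong(\End E/\mathfrak p)^\vee$ its
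nilradical. The deformations of $(E,E_\bullet,\varphi)$, with $\varphi$ a
section of $\mathfrak n\otimes K$, are governed by the complex
$[\varphi,\cdot]:\mathfrak p\to\mathfrak n\otimes K$. The centralizer of
$\varphi$ has rank
$\sum\rk(E_i/E_{i-1})^2=\rk\mathfrak p-\rk\mathfrak n$, so this map is
generically surjective and its second hypercohomology vanishes. Therefore
the stack of nilpotent Higgs bundles is covered by smooth stacks of
dimension
$$
\chi(\mathfrak n\otimes K)-\chi(\mathfrak p)=-\chi(\End E)=n^2(g-1).
$$
By semicontinuity along the paths $(E,t\varphi)$, all Hitchin fibers of the
stack of traceless Higgs bundles have dimension at most $n^2(g-1)$.

Locally over the stack of vector bundles, the stack of traceless Higgs
bundles is the kernel of a map of vector bundles whose ranks differ by
$\chi(\End_0E\otimes K)=N$. So each of its components has dimension at
least $n^2(g-1)+N$, and hence dominates $B$. Thus the preimage of $U$ is
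dense. By (b), the same is true for connections with traceless
$p$-curvature.

We can therefore join a given point of $M$ to an object over $U$ by an
irreducible curve of semistable objects lying over $B$. Multiplication by
$n$ on $J(X)$ is finite and flat. So, after a finite covering of this
curve, we can make the determinant constant by a twist that is trivial at
the given point. Hence $h^{-1}(U)$ is dense in $M$, and $M$ is irreducible.

Now $\Gamma(M,\SO)$ is a domain. It is finite over $\Gamma(B,\SO)$ by (a),
and it has the same fraction field by Lemma \ref{prym}. As $B$ is normal,
the two rings are equal.
\end{proof}

From now on $\Phi:M\to M'$ is an isomorphism between two of our moduli
spaces, possibly of different kinds. Objects attached to $M'$ carry a
prime. By Lemma \ref{functions} there is a unique isomorphism of varieties
$$
\beta:B\too B',\qquad h'\circ\Phi=\beta\circ h .
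$$

\section{The discriminant}

We will make use of one particular spectral curve. Choose
$\omega\in H^0(K)$ with a simple zero at some point $x_0$. As $K$ is base
point free, there is also $a\in H^0(K^{n-1})$ with a simple zero at $x_0$.
Define $b^\circ\in B$ by
\begin{equation}
\label{special}
f_{b^\circ}=y^2-\omega^2\quad\text{if } n=2,
\qquad
f_{b^\circ}=y^n+ay\quad\text{if } n\geq3 .
\end{equation}
The curve $X_{b^\circ}$ is singular at $(x_0,0)$, and the matrix of second
derivatives of $f_{b^\circ}$ at this point is invertible. This is true also
for $p=2$, because then $n\geq 3$, and at this point $\partial_x^2f=0$ and
$\partial_x\partial_yf\neq0$.

Let $I\subset B\times S$ be the subscheme
$f=\partial_xf=\partial_yf=0$. Its image in $B$ is $\Delta$. For $z\in S$
consider the hyperplane
$$
H_z=\{v\in B:\ \wt v(z)=0\}.
$$

\begin{proposition}
\label{disc}
Assume $(n,g)\neq(2,2)$. Then $\Delta$ is an irreducible hypersurface,
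$I\to\Delta$ is birational, and $I$ is irreducible and birational over $X$
to $X\times\PP^{N-2}$. For general $(b,z)\in I$ the curve $X_b$ is integral
and $T_b\Delta=H_z$.
\end{proposition}

\begin{proof}
The bundle $K^n$ is very ample. If $n\geq3$, the three equations of $I$ at
a point $z=(x,y)$ can be solved for the independent linear forms
$b_{n-1}(x)$, $b_n(x)$, $\partial_xb_n(x)$. So $I$ is an affine bundle of
rank $N-3$ over $S$. If $n=2$, the equations are
$y=b_2(x)=\partial_xb_2(x)=0$, and $I$ is a vector bundle of rank $N-2$
over $X$.

The tangent space of $I$ at $(b,z)$ consists of the pairs $(v,\dot z)$ with
$$
\wt v(z)=0,\qquad d\wt v(z)+\operatorname{Hess}_z(f_b)\,\dot z=0 .
$$
On the open set $I^\circ$ where the Hessian is invertible, it projects
isomorphically onto $H_z$. This set is not empty, by (\ref{special}). Hence
$I^\circ\to B$ is unramified and $\Delta$ is a hypersurface.

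A general $b\in\Delta$ is a smooth point outside the image of
$I\setminus I^\circ$. So every singular point $z$ of $X_b$ satisfies
$H_z=T_b\Delta$. But $H_z$ determines $z$. Indeed, its intersection with
$H^0(K^n)$ determines $x$. If $n=2$ then $y=0$, and if $n\geq3$ the
equation $v_{n-1}(x)y+v_n(x)=0$ of its intersection with
$H^0(K^{n-1})\oplus H^0(K^n)$ determines $y$. Thus $I\to\Delta$ is
generically injective and generically unramified, hence birational.

If $X_b$ is not integral, then $f_b$ is a product of monic polynomials of
positive degrees $n_1,n_2$. Their coefficients are regular sections of
powers of $K$, because $X$ is normal, and their first coefficients add up
to zero. The number of parameters is
$$
(n_1^2+n_2^2)(g-1)+2-g=N-2n_1n_2(g-1)+1\leq N-3 .
$$
So this does not happen at a general point of $\Delta$.
\end{proof}

If $(n,g)=(2,2)$, then $p\neq2$, the curve $X$ is a double cover of $\PP^1$
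with six branch points, and $B=H^0(\PP^1,\SO(2))$. In this case $\Delta$ is
the union of the quadric cone of squares and the six planes of forms
vanishing at a branch point. The curve $X_b$ is integral for $b$ outside
the cone.

\begin{proposition}
\label{curve}
We have $n=n'$ and $\beta(\Delta)=\Delta'$, and there is an isomorphism
$\sigma:X\to X'$. If $(n,g)=(2,2)$, then $\beta$ is linear. Otherwise
$\sigma$ can be chosen so that the birational map $I\dashrightarrow I'$
induced by $\beta$ lies over $\sigma$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of $b\in B$ such that $h^{-1}(b)$ contains a
rational curve. Clearly $\beta(\Sigma)=\Sigma'$, and $\Sigma\subset\Delta$
by Lemma \ref{prym}. Suppose that $X_b$ is integral and singular. Since
$\Nm:\Pic(X_b)\to\Pic(X)$ is surjective, $h^{-1}(b)$ contains a regular
object. The group $\Pic(X_b)$ contains a copy of $\Gm$ or $\mathbb G_a$,
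which is killed by $\Nm$ and acts freely on regular objects. Hence
$b\in\Sigma$.

We have $N=N'$, and $N=3$ exactly when $(n,g)=(2,2)$. If $N\neq3$, then
$\Delta$ is the closure of $\Sigma$ by Proposition \ref{disc}. So $\beta$
maps $\Delta$ isomorphically onto $\Delta'$ and gives a birational map
$$
X\times\PP^{N-2}\dashrightarrow X'\times\PP^{N-2}.
$$
Rational maps from a projective space to $X$ or $X'$ are constant. Hence
this map and its inverse descend to the curves, and we obtain $\sigma$.
Then $g=g'$, and $N=N'$ gives $n=n'$.

If $N=3$, the six planes are the smooth two-dimensional components of the
closure of $\Sigma$. So $\beta^*$ sends the linear equations of the six
planes of $B'$ to scalar multiples of those of $B$. These equations span
the dual space, hence $\beta$ is linear. In the projectivized dual space
they are the images of the branch points under the Veronese embedding of
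$\PP^1$, and they lie on no other conic. Therefore $\beta$ identifies the
two conics with their six points. This gives $X\cong X'$ and
$\beta(\Delta)=\Delta'$.
\end{proof}

In particular $\beta(U)=U'$. By rigidity, the restriction of $\Phi$ to the
torsor $h^{-1}(U)$ is equivariant for a unique isomorphism of abelian
schemes
\begin{equation}
\label{linear}
P\too\beta^*P',
\end{equation}
which we call the \emph{linear part} of $\Phi$. For the rest of the paper
we use $\sigma$ to identify $X'$ with $X$. Thus $B'=B$, $P'=P$, and $\beta$
is an automorphism of $B$.

\section{Kodaira--Spencer map}

Let $G=\Gm$ if $p\nmid n$, and $G=H^0(K)\rtimes\Gm$ if $p\mid n$. An
element $\gamma=(\omega,t)$ acts on $S$ by $y\mapsto ty+\omega$, where
$\omega=0$ in the first case. Since $n\omega=0$, the rule
$X_{\gamma b}=\gamma(X_b)$ defines an action on $B$. It preserves $U$ and
lifts to $P$. The subgroup $\Gm$ acts by the \emph{scalings}
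$t\cdot b=(t^ib_i)_i$.

\begin{lemma}
\label{stab}
The stabilizer in $G$ of any $b\in U$ is finite and \'etale. For general
$b$ it is cyclic of order prime to $p$.
\end{lemma}

\begin{proof}
By (\ref{pio}) the stabilizer is a subgroup scheme of the automorphism
scheme of $X_b$, a curve of genus at least two. This proves the first
claim. Suppose that the stabilizer contains the translation by
$\omega\neq0$. Then $p\mid n$, so $n\geq3$, and the equality
$f_b(\omega)=f_b(0)$ expresses $b_{n-1}$ in terms of
$\omega,b_2,\ldots,b_{n-2}$. As $h^0(K^{n-1})>g$, this fails for general
$b$. The stabilizer then embeds in $\Gm$.
\end{proof}

For $b\in U$, the Kodaira--Spencer map of $P\to U$ is a linear map
$$
\kappa_b:T_bB=B\too
\operatorname{Hom}\big(H^0(\Omega^1_{P_b}),H^1(\SO_{P_b})\big).
$$

\begin{proposition}
\label{kernel}
If $(n,g)\neq(2,2)$, then $\dim\ker\kappa_b\leq\dim G$ for all $b\in U$.
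\end{proposition}

\begin{proof}
Let $v\in\ker\kappa_b$, and let $e\in H^1(T_{X_b})$ be the corresponding
deformation of the curve. We first prove that $e=0$.

The Kodaira--Spencer map of the Jacobian is the cup product with $e$, and
it is compatible with restriction to $P_b$. By Lemma \ref{prym}, the kernel
of $H^1(\SO_{X_b})=H^1(\SO_{J(X_b)})\to H^1(\SO_{P_b})$ is
$\pi^*H^1(\SO_X)$. So $e\cup\alpha\in\pi^*H^1(\SO_X)$ for every
$\alpha\in H^0(K_{X_b})$. By Serre duality,
\begin{equation}
\label{pairing}
\langle e,\alpha\alpha_0\rangle=0
\quad\text{for all }\alpha,\alpha_0\in H^0(K_{X_b})
\text{ with }\tr_\pi\alpha_0=0 .
\end{equation}
Adjunction identifies $\pi^*K^n$ with $K_{X_b}$, locally by
$u\mapsto u\,dx/\partial_yf$. Euler's formula $\tr(1/\partial_yf)=0$ shows
that the forms coming from $H^0(X,K^n)$ have trace zero. By (\ref{pio}),
$$
H^0(K_{X_b})=\bigoplus_{j=0}^{n-1}y^jH^0(K^{n-j}),\qquad
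H^0(K_{X_b}^2)=\bigoplus_{j=0}^{n-1}y^jH^0(K^{2n-j}).
$$
The multiplication $H^0(K)\otimes H^0(K^j)\to H^0(K^{j+1})$ is surjective
for $j\geq n$. If $X$ is not hyperelliptic, this follows from Max Noether's
theorem that the canonical ring is generated in degree one (see \cite{SD}
for arbitrary characteristic). If $X$ is hyperelliptic, it holds because
the direct image of $K^j$ on $\PP^1$ is
$\SO(j(g-1))\oplus\SO(j(g-1)-g-1)$, and both degrees are nonnegative.
Consequently the products in (\ref{pairing}) span $H^0(K_{X_b}^2)$, and
$e=0$.

The rest is the calculation of \cite[Proposition 4.2]{BG}. Since $e=0$, the
section $\wt v$ of the normal bundle of $X_b$ lifts to $T_S|_{X_b}$. As
$\pi^*T_X$ has no nonzero sections, the lift is vertical, i.e., it belongs
to $H^0(\pi^*K)=H^0(K)\oplus ky$. Hence
$$
\wt v=(\omega+ty)\,\partial_yf-ntf
$$
for some $\omega\in H^0(K)$ and $t\in k$. The coefficient of $y^{n-1}$
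gives $n\omega=0$, and the bound follows.
\end{proof}

\begin{proposition}
\label{orbits}
The automorphism $\beta$ permutes the $G$-orbits in $U$.
\end{proposition}

\begin{proof}
If $(n,g)=(2,2)$, this holds because $\beta$ is linear. Otherwise let $O$
be an orbit, and let $Z$ be the closure of $G\cdot\beta(O)$ in $U$. It is
irreducible. By (\ref{linear}), the fibers of $P$ over $G\cdot\beta(O)$ are
all isomorphic as abelian varieties.

The theta divisor of the Jacobian polarizes $P$. Up to isomorphism, an
abelian variety has only finitely many polarizations of a given degree
\cite[Theorem 18.1]{Mi}. Pass to a finite \'etale cover of the smooth locus
of $Z$ on which $P$ has a level $\ell$ structure, for a large prime
$\ell\neq p$. The classifying map to the fine moduli space has finite
image, and its source is reduced, so it is locally constant. Hence
$T_bZ\subset\ker\kappa_b$ at smooth points of $Z$, and $\dim Z\leq\dim G$.

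All orbits in $U$ have dimension $\dim G$, by Lemma \ref{stab}. So $Z$ is a
single orbit, and it contains $\beta(O)$. The same argument applies to
$\beta^{-1}$.
\end{proof}

\begin{proposition}
\label{scalar}
If $p\nmid n$ and $(n,g)\neq(2,2)$, then $\beta$ is a scaling.
\end{proposition}

\begin{proof}
A general orbit is a copy of $\Gm$, or of $\Gm/\{\pm1\}$ if $n=2$. By
Proposition \ref{orbits}, for general $b$ we have
$\beta(s\cdot b)=s^{\pm1}\cdot\beta(b)$ for all $s$. The sign is positive,
because the left side has a limit at $s=0$. So $\beta$ commutes with
scalings. There are no coordinates of weight one on $B$, and therefore the
components of $\beta$ have the form
\begin{equation}
\label{triang}
\beta_i(b)=\Lambda_ib_i+(\text{a polynomial in }b_2,\ldots,b_{i-2}),
\end{equation}
with $\Lambda_i$ a linear automorphism of $H^0(K^i)$.

Let $(b,z)\in I$ be general, with $z=(x,y)$. By Proposition \ref{curve},
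the singular point of $X_{\beta(b)}$ is $z'=(x,y')$, with the same $x$. By
Proposition \ref{disc}, $d\beta_b(H_z)=H_{z'}$. So there is
$\mu=\mu(b,z)\in k^*$ with
\begin{equation}
\label{contact}
\wt{d\beta_b(v)}(z')=\mu\,\wt v(z)\qquad\text{for all }v\in B .
\end{equation}
For $v\in H^0(K^n)$ this reads $(\Lambda_nv)(x)=\mu v(x)$. Thus evaluation
at a general $x$ is an eigenvector of the transpose of $\Lambda_n$.
Infinitely many of these evaluations share an eigenvalue, and they span the
dual space. Hence $\Lambda_n$ is a scalar $c$, and $\mu=c$. This settles
the case $n=2$.

Let $n\geq3$. For $v\in H^0(K^{n-1})$, equation (\ref{contact}) reads
$(\Lambda_{n-1}v)(x)\,y'=c\,v(x)\,y$. Since $y\neq0$ in general, the same
argument shows that $\Lambda_{n-1}$ is a scalar $c_1$, and then
$y'=(c/c_1)y$. After composing $\beta$ with a scaling we may assume that
$z'=z$ and $c_1=c$. We claim that $\beta$ is now the identity.

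The difference $Q=f_{\beta(b)}-f_b$ vanishes on $I$. Fix a point $x\in X$
and a local coordinate, and regard $Q$ as an element of $k[B][y]$. It is
homogeneous of weight $n$, where $y$ has weight one. The elements $f$,
$\partial_xf$, $\partial_yf$ have weights $n$, $n$, $n-1$. They generate
the ideal of the fiber of $I$ over $x$, which is an affine space by the
proof of Proposition \ref{disc}. Hence
$$
Q=\lambda_1f+\lambda_2\,\partial_xf+\lambda_3\,y\,\partial_yf
$$
with $\lambda_i\in k$. We compare terms, using (\ref{triang}). The terms
involving $b_n$ give $\lambda_1=c-1$ and $\lambda_2=0$. Those involving
$b_{n-1}$ give $\lambda_1+\lambda_3=c-1$, so $\lambda_3=0$. The coefficient
of $y^n$ then gives $\lambda_1=0$. Thus $Q=0$ for every $x$, as claimed.
\end{proof}

\section{The Cartier operator}

For $b\in U$, let $\theta_b\in H^0(K_{X_b})$ be the restriction of
$\theta$. Denote by $\Car$ the Cartier operator on rational $1$-forms of a
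curve. It is $p^{-1}$-linear, commutes with separable pullback, preserves
regular forms, and replaces each residue by its $p$-th root. If $x$ is a
separating function, $q=p^r$, and $D$ is the Hasse derivative of order
$q-1$ with respect to $x$, then
\begin{equation}
\label{hasse}
\Car^r(u\,dx)=(Du)^{1/q}\,dx .
\end{equation}
Indeed, for $u=\sum_{i<q}u_i^qx^i$ both sides are $u_{q-1}\,dx$.

\begin{lemma}
\label{nonnil}
For general $b\in U$ we have
\begin{equation}
\label{good}
\Car^r(\theta_b)\notin\pi^*H^0(K)\qquad\text{for all }r\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The quotient $H^0(K_{X_b})/\pi^*H^0(K)$ has dimension $N$, so it is enough
to consider $r=N$. Fix a separating function $x$ on $X$ and a basis
$w_1dx,\ldots,w_gdx$ of $H^0(K)$. By (\ref{hasse}), condition (\ref{good})
fails at $b$ exactly when $Dy$ is a $k$-linear combination of
$w_1^q,\ldots,w_g^q$ on $X_b$. Suppose that this happens for a dense set
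of $b$.

Let $\SX^\circ\subset\SX$ be the open set where $x$ is regular and
$dx$ and $\partial_yf$ do not vanish. There $x$ is an \'etale coordinate
relative to $B$. So $Dy$ is a regular function on $\SX^\circ$, and its
formation commutes with base change on $B$. Consider the function
$$
W(z_1,\ldots,z_{g+1})=
\det\big(Dy(z_i),\,w_1^q(z_i),\ldots,w_g^q(z_i)\big)_{1\leq i\leq g+1}
$$
on the $(g+1)$-fold fiber power of $\SX^\circ$ over $B$. This scheme is
smooth over $B$, and $W$ vanishes over a dense subset of $B$. Hence $W=0$.

The curve $X_{b^\circ}$ of (\ref{special}) contains the graph of a regular
form $w\,dx$, namely $\omega$ if $n=2$ and $0$ if $n\geq3$. Along this
graph $\partial_yf$ is $2\omega$ or $a$, so it has a simple zero at $x_0$.
Choose $v\in H^0(K^n)$ with $v(x_0)\neq0$. Over $k[\epsilon]/(\epsilon^2)$,
the polynomial $f_{b^\circ+\epsilon v}$ has the root
$$
y=w+\epsilon u,\qquad u=-v/\partial_yf_{b^\circ}(w).
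$$
Evaluate $W$ at $g+1$ general points of this branch. The coefficient of
$\epsilon$ shows that $Du$ is a linear combination of the linearly
independent functions $w_j^q$. So $\Car^N(u\,dx)$ is regular. But $u\,dx$
has a simple pole at $x_0$, hence $\Car^N(u\,dx)$ has a nonzero residue
there. This is a contradiction.
\end{proof}

Fix $b\in U$, and let $Y$ be the curve with $Y^{(p)}=X_b$. Let
$\Pic^\nabla(Y)$ be the group scheme of line bundles with connection on
$Y$. The $p$-curvature is a homomorphism
$$
\psi:\Pic^\nabla(Y)\too H^0(K_{X_b})
$$
with kernel $\Pic(X_b)$.

\begin{lemma}
\label{nolift}
Assume that $b$ satisfies (\ref{good}). Let
$\lambda:\Gm\to\Pic^\nabla(Y)$ be a morphism such that
$$
\psi(\lambda(s))\equiv c\,s^m\,\theta_b \pmod{\pi^*H^0(K)}
$$
for some $c\in k$ and some integer $m\neq0$. Then $c=0$.
\end{lemma}

\begin{proof}
The projection of $\lambda$ to $\Pic(Y)$ is constant. So
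$\lambda(s)=(\SL,\nabla_0+\sum_j\alpha_js^j)$, a finite sum with $j\in\ZZ$
and $\alpha_j\in H^0(K_Y)$. Let $\zeta_j\in H^0(K_{X_b})$ be the Frobenius
twist of $\alpha_j$. Jacobson's identity
$(\partial+u)^p=\partial^p+u^p+\partial^{p-1}(u)$ gives the usual formula
for the $p$-curvature in rank one (cf.\ \cite[\S7]{Ka}):
$$
\psi(\lambda(s))=\psi(\SL,\nabla_0)
+\sum_j\big(\zeta_j\,s^{pj}-\Car(\zeta_j)\,s^j\big).
$$
Write $m=p^rm_0$ with $p\nmid m_0$. For $i\geq0$ let $u_i$ be the class of
$\zeta_{p^im_0}$ modulo $\pi^*H^0(K)$, and put $u_{-1}=0$. The coefficient
of $s^{p^im_0}$ gives
$$
u_{i-1}=\Car(u_i)\quad(i\neq r),\qquad u_{r-1}=\Car(u_r)+c\,\theta_b .
$$
Since $u_i=0$ for large $i$, we get $u_i=0$ for all $i\geq r$. Hence
$u_{r-1}=c\,\theta_b$, and $\Car^r(c\,\theta_b)=u_{-1}=0$ modulo
$\pi^*H^0(K)$. By (\ref{good}), $c=0$.
\end{proof}

Suppose now that $M$ is a space of connections. We relate it to
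$\Pic^\nabla(Y)$ through the following result of Bezrukavnikov and
Braverman \cite[Proposition 3.7]{BB}: for the morphism $Y\to C$, the
pullbacks of the Azumaya algebras $\SD_Y$ and $\SD_C$ under the natural
maps
$$
T^*X_b\longleftarrow X_b\times_XS\too S
$$
are canonically Morita equivalent.

Let $\gamma=(\omega,t):\Gm\to G$ be a morphism. Pull back this equivalence
by the map $(z,s)\mapsto(z,\gamma(s)z)$ from $X_b\times\Gm$ to
$X_b\times_XS$. Its projection to $S$ parametrizes the spectral curves
$X_{\gamma(s)b}$. Its projection to $T^*X_b$ parametrizes the graphs of the
forms $t(s)\theta_b+\pi^*\omega(s)$. A splitting of $\SD_Y$ on the graph of
a form is a line bundle with connection having that form as $p$-curvature.
So, if $M_\gamma\to\Gm$ denotes the pullback of $h$ by
$s\mapsto\gamma(s)b$, fact (c) gives a $P_b$-equivariant morphism
\begin{equation}
\label{iota}
\iota_\gamma:M_\gamma\too\Pic^\nabla(Y),\qquad
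\psi\circ\iota_\gamma=t(s)\,\theta_b+\pi^*\omega(s).
\end{equation}

\section{The generic fiber}

Let $\eta$ be the generic point of $B$. The next proposition is analogous
to results of Ciliberto and van der Geer \cite{CG} on endomorphisms and of
Woolf \cite{Wo} on sections. We give a proof valid in our setting, by the
familiar method of fibering an incidence variety in affine spaces.

\begin{proposition}
\label{generic}
Assume $(n,g)\neq(2,2)$. Then the ring of endomorphisms of $P_\eta$ over
$k(\eta)$ is $\ZZ$. Every $k(\eta)$-point of the Picard scheme of $X_\eta$
is $\pi^*A$ for some line bundle $A$ on $X$.
\end{proposition}

\begin{proof}
We first show that $\Pic(X_\eta\times_\eta X_\eta)$ is generated by the
diagonal and by pullbacks from $X\times X$. As $K^n$ is very ample, two
points of $S$ in different fibers of $\rho$ impose independent conditions
on $b$. So, over the complement of the diagonal of $X\times X$, the scheme
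$\SX\times_B\SX$ is an affine bundle over a vector bundle. The line bundles
on this open set, and hence those on its generic fiber, come from
$X\times X$.

The pullback of the diagonal of $X\times X$ is the sum of the diagonal and
the divisor $R$ given over $S\times_XS$ by
$$
f(y_1)=0,\qquad \frac{f(y_1)-f(y_2)}{y_1-y_2}=0 .
$$
For $n\geq3$ these equations can be solved for $b_{n-1}(x)$ and $b_n(x)$,
so $R$ is an affine bundle over $S\times_XS$. For $n=2$ it is the graph of
$y\mapsto-y$. In both cases $R$ is integral, and the assertion follows.

Consequently the endomorphism of $J_\eta=J(X_\eta)$ induced by a line
bundle on $X_\eta\times_\eta X_\eta$ has the form
\begin{equation}
\label{corr}
e+\pi^*\circ\nu\circ\Nm,\qquad e\in\ZZ,\quad\nu\in\End J(X),
\end{equation}
and it acts on $P_\eta$ as the integer $e$. For every $w\in\End(J_\eta)$,
the multiple $n^2w$ is induced by a line bundle. To see this, let
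$j:X_\eta\to J_\eta$ be the map $z\mapsto nz-\pi^*x_0$, and pull back the
Poincar\'e bundle by $(w\circ j)\times j$. Given $u\in\End(P_\eta)$, take
$w=u\circ(n-\pi^*\Nm)$. We find that $n^3u\in\ZZ$. Since $\End(P_\eta)$ is
a free $\ZZ$-module of finite rank, $u\in\ZZ$.

Now let $m$ be a rational point of the Picard scheme. The projection
$X_\eta\times_\eta X_\eta\to X_\eta$ has a section. So the constant map
from $X_\eta$ to the Picard scheme with value $m$ comes from a line bundle
on $X_\eta\times_\eta X_\eta$. Therefore
$$
m=\SO(ez)\otimes\pi^*A_{\pi(z)}\qquad\text{for all }z\in X_\eta,
$$
where $e\in\ZZ$ and $x\mapsto A_x$ is a morphism $X\to\Pic(X)$. The
corresponding endomorphism (\ref{corr}) is zero, and restricting it to
$P_\eta$ gives $e=0$. As $\pi^*$ is injective, $A_x$ is constant.
\end{proof}

\section{Torelli theorem}

\begin{proof}[Proof of Theorem \ref{torelli}]
If $M$ and $M'$ are of the same kind, Proposition \ref{curve} gives $n=n'$
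and $X\cong X'$, and hence $C\cong C'$.

Suppose that $M$ parametrizes Higgs bundles and $M'$ parametrizes
connections. Let $b\in U$ be general, so that (\ref{good}) holds and the
stabilizer of $b$ is cyclic of order $e$ prime to $p$. Put
$\bar b=\beta^{-1}(b)$ and take $(E,\varphi)\in h^{-1}(\bar b)$. The
morphism $s\mapsto\Phi(E,s\varphi)$ from $\Gm$ to $M'$ lies over
$s\mapsto\beta(s\cdot\bar b)$. By Proposition \ref{orbits}, the latter
takes values in the orbit $Gb$.

The covering $G\to Gb$ is \'etale and cyclic of degree $e$, and such a
covering of $\Gm$ is trivialized by $s\mapsto s^e$. So there is a morphism
$\gamma=(\omega,t):\Gm\to G$ with
$$
\beta(s^e\cdot\bar b)=\gamma(s)\,b .
$$
Write $t(s)=c\,s^m$, with $c\neq0$. Let $\delta$ be a reduced equation of
$\Delta$. It is homogeneous of positive weight, it is invariant under the
translations in $G$, and $\beta^*\delta$ is a constant multiple of
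$\delta$. Applying $\delta$ to the last equality, we find $m=e\neq0$.

Now $s\mapsto\Phi(E,s^e\varphi)$ is a section of $M'_\gamma\to\Gm$. Its
composition with the map (\ref{iota}) contradicts Lemma \ref{nolift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isoms}]
Recall that we have already used $\sigma$ to identify the curves. By
Proposition \ref{scalar}, $\beta$ is the scaling by some $t\in k^*$.
Identify $X_{t\cdot b}$ with $X_b$ by means of $y\mapsto ty$. The linear
part of $\Phi$ becomes an automorphism of $P$, so it is $\pm1$ by
Proposition \ref{generic}.

Duality covers the scaling by $-1$. Its linear part is $-1$, since it turns
a subobject with quotient supported at $z$ into an enlargement with
quotient supported at $-z$. Composing $\Phi$ with duality if necessary, and
changing $t$ to $-t$ in that case, we may assume that the linear part is
$1$.

In the Higgs case, we compose further with
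$(E,\varphi)\mapsto(E,t^{-1}\varphi)$, and so we may assume that $t=1$. In
the case of connections we claim that $t=1$ automatically. Take $b$
satisfying (\ref{good}), and consider the morphisms $\gamma(s)=s$ and
$\gamma'(s)=ts$ from $\Gm$ to $G=\Gm$. Then $\Phi$ induces an isomorphism
$M_\gamma\to M'_{\gamma'}$ of $P_b$-torsors over $\Gm$. The difference
$$
\iota_{\gamma'}\circ\Phi-\iota_\gamma:\ M_\gamma\too\Pic^\nabla(Y)
$$
is $P_b$-invariant, so it descends to a morphism $\Gm\to\Pic^\nabla(Y)$. By
(\ref{iota}) its $p$-curvature is $(t-1)s\,\theta_b$, and Lemma
\ref{nolift} gives $t=1$.

In both cases $\Phi$ now commutes with the Hitchin maps and with the action
of $P$. Over $U$, both $M$ and $M'$ are contained in the
$\Pic(\SX_U/U)$-torsor $\wt M$. Hence $\Phi$ is there the translation by a
section of $\Pic(\SX_U/U)$. By Proposition \ref{generic} this section is
$\pi^*A$ with $A\in\Pic(X)$, and translation by $\pi^*A$ is the twist by
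$A$. Thus $\Phi$ agrees with this twist on $h^{-1}(U)$. Since $M$ is
reduced and irreducible, they agree everywhere.
\end{proof}

\end{document}
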